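\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G_{\mathrm m}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Sparse trivariate polynomials without classification]{Bounding $\F_q$-zeros of sparse trivariate polynomials\\ without classifying polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sparse polynomials, finite fields, Minkowski length, toric codes}

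\begin{abstract}
Meyer, Soprunov, and Soprunova bounded the number of $\F_q$-zeros of a trivariate polynomial that has as many factors as a given lattice polytope allows. Their proof rests on computer-assisted classifications of lattice polytopes and needs characteristic greater than $41$. We give a short proof that uses no computer and no classification of $3$-dimensional polytopes, and that works in every characteristic. We also show that an integer part in their statement makes it false in one boundary case. We prove the bound as stated outside that case, and without the integer part in that case.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hasse and Weil, an absolutely irreducible curve over $\F_q$ has $q+O(q^{1/2})$ rational points. Lang and Weil \cite{LW} extended this to all dimensions, with an error term controlled by the degree. For a polynomial with few monomials the Newton polytope is a better guide than the degree, both to the number of zeros and to the possible factorizations.

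Let $f\in\F_q[x^{\pm1},y^{\pm1},z^{\pm1}]$ be non-zero. Its {\it Newton polytope} $P_f$ is the convex hull of its exponent vectors, and $N_f$ denotes the number of its zeros in $(\F_q^*)^3$. We write $\Vol_n$ for $n!$ times the Euclidean volume in $\R^n$.

\begin{Ex}[cf.\ {\cite[Ex 1.2]{MSS}}]\label{Ex:tetra}
Let $b$ divide $q-1$ and let $f=(1-x)+z(1-xy^b)$. Then $P_f$ is a tetrahedron with $\Vol_3(P_f)=b$ whose only lattice points are its vertices. Each of $1-x$ and $1-xy^b$ has $q-1$ zeros in $(\F_q^*)^2$, and $b$ of these are common. A common zero gives $q-1$ zeros of $f$, a point where neither vanishes gives one, and the other points give none. Hence
$$N_f=(q-1)^2+(b-2)q+2.$$
\end{Ex}

For a lattice polytope $P\subset\R^3$, let $\cL_P$ be the space of Laurent polynomials over $\F_q$ with all exponents in $P$. The {\it Minkowski length} $L(P)$ is the largest number of positive-dimensional lattice polytopes whose Minkowski sum fits in $P$. Since $P_{fg}=P_f+P_g$, it is also the largest number of absolutely irreducible factors of a non-zero $f\in\cL_P$. Here factors are counted with multiplicity and monomials are units.

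\begin{Prob}\label{Pr:max}
Bound $N_f$ for those $f\in\cL_P$ that have $L(P)$ absolutely irreducible factors.
\end{Prob}

The bivariate version was solved by Soprunov and Soprunova \cite{SoSo}. The trivariate one is the subject of the main theorem of Meyer, Soprunov, and Soprunova \cite[Th 1.5, Cor 6.3]{MSS}. They classify the pairs and triples of polytopes that can occur for the factors, using earlier classifications of lattice $3$-polytopes and a series of {\sc Magma} searches. To count the zeros of a single factor they invoke a theorem from Whitney's thesis \cite[Th 4.30]{Wh}, which treats a list of more than a hundred polytopes in characteristic greater than $41$. We know of no other proof.

\subsection{Our approach and results}
We prove the following.

\begin{Th}\label{T:main}
Let $P\subset\R^3$ be a lattice polytope of Minkowski length $L$ and put $c=\frac18(\Vol_3(P)-3L+3)$. Suppose $q\geq16$ and $q\geq(c+\sqrt{c^2+1})^2$. If $f\in\cL_P$ has $L$ absolutely irreducible factors then
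\begin{equation}\label{e:main}
N_f\leq L\,(q-1)^2+2(q-1)(\floor{2\sqrt q}-1),
\end{equation}
unless $L=1$ and $\Vol_3(P)-2\floor{2\sqrt q}\in\{0,1\}$. In that case \eqref{e:main} holds with $2\sqrt q$ in place of $\floor{2\sqrt q}$.
\end{Th}

The hypothesis involving $c$ says that $\sqrt q-1/\sqrt q\geq 2c$, that is,
\begin{equation}\label{e:W}
Wq\leq4(q-1)\sqrt q,\quad\text{where }\ W=\Vol_3(P)-3(L-1).
\end{equation}

In \cite{MSS} the bound \eqref{e:main} is asserted with no exception, under the further assumptions that $P\subseteq[0,q-2]^3$ and that the characteristic exceeds $41$ (so $q\geq43$). In that form it is false, and both excluded volumes give counterexamples.

\begin{Ex}\label{Ex:counter}
In Example~\ref{Ex:tetra} take $q=61$, $b=30$, and $P=P_f\subseteq[0,59]^3$. Then $L=1$, $c=15/4$, and $(c+\sqrt{c^2+1})^2<59$, so all the hypotheses of \cite[Th 1.5]{MSS} hold. Here $\floor{2\sqrt q}=15$. The right side of \eqref{e:main} is $5280$, whereas $N_f=5310$. Similarly, $q=571$ and $b=95=2\floor{2\sqrt q}+1$ satisfy the hypotheses, and $N_f$ exceeds the right side by $665$.
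\end{Ex}

The discrepancy arises in the last step of the proof of \cite[Cor 6.3]{MSS}, which is valid for $2\sqrt q$ but not for its integer part. Theorem~\ref{T:main} contains the unrounded bound which that step yields, and it retains the integer part for every $L\geq2$.

Our proof has three parts. In Section~\ref{S:triangles} we prove three lemmas on the triangle $T_0$ with vertices $e_1,e_2,-e_1-e_2$, by reducing lattice points modulo $2$, $3$, and $4$. They are all the combinatorics that is needed.

In Section~\ref{S:one} we bound the number of zeros of a single factor. Counting points cohomologically on a toric compactification is Whitney's strategy, as described in \cite{MSS}. The new observation is that, apart from one elementary case, the compactified surface is smooth along a union of rational curves with affine complement. This forces its odd cohomology to vanish, whatever singularities it has elsewhere. A general bound of Adolphson and Sperber on the Euler characteristic then finishes the count, so no list of polytopes is needed.

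In Section~\ref{S:all} we add up the contributions of the factors using mixed volumes, as in \cite{SoSo,MSS}. We use no result of \cite{MSS} or \cite{Wh}. The classification in \cite{MSS} has its own interest, and we do not reprove it.

\subsection{Application to toric codes}
Evaluating $\cL_P$ at all points of $(\F_q^*)^3$ gives the {\it toric code} of $P$, in which the word of $f$ has weight $(q-1)^3-N_f$. Thus Theorem~\ref{T:main} bounds from below the weights of the words that come from polynomials with $L(P)$ factors. The minimum distance bound in \cite[Cor 1.6]{MSS} is stated without the integer part, so Example~\ref{Ex:counter} does not affect it.

\section{Preliminaries}

\subsection{Lattice polytopes and Minkowski length}
We write $[v_1,\dots,v_k]$ for a convex hull and $|P|$ for the number of lattice points of $P$. A {\it difference} of $P$ is a vector $p-p'$ with $p,p'\in P\cap\Z^3$. Two polytopes are {\it equivalent} if an affine automorphism of $\Z^3$ takes one to the other. On polynomials such maps act by monomial substitutions and multiplication by monomials, which preserve $N_f$.

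Clearly $L(P+Q)\geq L(P)+L(Q)$. So if $L(P_1+\dots+P_L)=L$ and all $P_i$ have positive dimension, then any $k$ of the $P_i$ have a sum of Minkowski length $k$. The next lemma is the congruence argument of \cite{SoSo} and \cite[Sec 1]{BGSW}.

\begin{Lemma}\label{L:basic}
Let $Q$ and $R$ be lattice polytopes.
\begin{enumerate}
\item Let $n>L(Q+R)$. If a difference $d$ of $Q$ is congruent modulo $n$ to a difference $v$ of $R$, then $d=v$. In particular, the lattice points of $Q$ are distinct modulo any $n>L(Q)$.
\item If $L(R)=k$ and $0\neq u\in\Z^3$, then $R$ contains at most one lattice translate of $[0,ku]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The vector $d-v$ is a difference of $Q+R$ divisible by $n$. If it were non-zero, $Q+R$ would contain a sum of $n$ lattice segments. (2) The convex hull of two distinct translates is a sum of $k+1$ lattice segments.
\end{proof}

A segment of Minkowski length one is primitive. By Pick's formula, a polygon of Minkowski length one is either a {\it unit triangle}, equivalent to $[0,e_1,e_2]$, or an {\it exceptional triangle}, equivalent to $T_0$; see \cite[Th 1.4]{SoSo}. The lattice points of an exceptional triangle are its vertices and its centroid, which we call the {\it center}. The vectors $a_1,a_2,a_3$ from the center to the vertices are its {\it spokes}. They sum to zero, and any two of them form a basis of the lattice in their plane.

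\subsection{Mixed volume}
The mixed volume $V(P,Q,R)$ is symmetric, multilinear, monotone, and non-negative, and we normalize it by $V(P,P,P)=\Vol_3(P)$; see \cite[Ch 5]{Sch}. For a primitive segment $I$, the number $V(Q,Q,I)$ is the normalized area of the projection of $Q$ along $I$, taken with respect to the quotient lattice. Thus it is a positive integer if $Q$ is a $3$-dimensional lattice polytope. Moreover,
\begin{equation}\label{e:edge}
V(Q,Q,I)=\Vol_3(Q)\quad\text{if $Q$ is a tetrahedron with an edge that is a translate of $I$.}
\end{equation}

\subsection{Counting points}
For a variety $Z$ over $\F_q$, we write $H^i(Z)$ and $H^i_c(Z)$ for the $\ell$-adic cohomology of $Z$ over $\bar\F_q$, and $\chi(Z)=\sum(-1)^i\dim H^i_c(Z)$. A Frobenius eigenvalue has {\it weight} $k$ if its complex absolute values equal $q^{k/2}$. Besides the trace formula and Poincar\'e duality we use two standard theorems.
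\begin{itemize}
\item (Artin, see \cite[VI.7]{Mi}.) If $Z$ is affine then $H^i(Z)=0$ for $i>\dim Z$. If it is also smooth and connected then, dually, $H^i_c(Z)=0$ for $i<\dim Z$.
\item (Deligne \cite[3.3.4, 3.3.5]{De}.) The weights of $H^i_c(Z)$ are at most $i$. If $Z$ is smooth then the weights of $H^i(Z)$ are at least $i$.
\end{itemize}
We also use the degree bound of Adolphson and Sperber, which has no non-degeneracy hypothesis. The degree of a rational function is that of its numerator minus that of its denominator.

\begin{Th}[{\cite[Sec 1]{AS}}]\label{T:AS}
Let $g$ be a Laurent polynomial in $n$ variables over $\F_q$, and suppose that the convex hull $\Delta$ of $P_g\cup\{0\}$ has dimension $n$. Let $\psi$ be a non-trivial additive character of $\F_q$, and let $E_r$ be the sum of $\psi(\operatorname{Tr}_{\F_{q^r}/\F_q}g)$ over $(\F_{q^r}^*)^n$. Then the rational function $\Lambda(\tau)=\exp\sum_{r\geq1}E_r\tau^r/r$ satisfies $(-1)^{n-1}\deg\Lambda\leq\Vol_n(\Delta)$.
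\end{Th}

\begin{Cor}\label{C:euler}
If $\dim P_f=3$ and $X\subset\G^3$ is the surface $f=0$, then $\chi(X)\leq\Vol_3(P_f)$.
\end{Cor}

\begin{proof}
Take $g=wf(x,y,z)$. Then $\Delta$ is a pyramid of height one over $P_f$, so $\Vol_4(\Delta)=\Vol_3(P_f)$. Summing over $w$ first gives $E_r=q^r|X(\F_{q^r})|-(q^r-1)^3$. In terms of zeta functions, $\Lambda(\tau)=\zeta_X(q\tau)/\zeta_{\G^3}(\tau)$, which has degree $-\chi(X)$.
\end{proof}

It is convenient to count with
$$\delta(Z)=|Z(\F_q)|-q\,\chi(Z),$$
which is additive over partitions into locally closed subsets. Its values on a rational point, on $\G$, and on $\G^2$ are $-(q-1)$, $q-1$, and $(q-1)^2$.

\begin{Lemma}\label{L:curve}
Let $C\subset\G^2$ be the zero set of a Laurent polynomial over $\F_q$ whose Newton polygon is a unit or an exceptional triangle. Then $\delta(C)\geq2(q-1)$. Moreover, $|C(\F_q)|=q-2$ in the first case and $|C(\F_q)|\leq q-2+\floor{2\sqrt q}$ in the second.
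\end{Lemma}

\begin{proof}
After a monomial substitution, $C$ is the complement of three rational points in a plane projective curve $\bar C$. This curve is either a line or a cubic $c_0xyw+c_1x^2y+c_2xy^2+c_3w^3=0$ with $c_1c_2c_3\neq0$, which is absolutely irreducible because $L(T_0)=1$. A line or a cuspidal cubic has $q+1$ points and $\chi=2$. A nodal cubic has $q$ or $q+2$ points and $\chi=1$. A smooth cubic has $\chi=0$ and, by Hasse's bound, at most $q+1+\floor{2\sqrt q}$ points. In all cases $\delta(\bar C)\geq-(q-1)$, and $\delta(C)=\delta(\bar C)+3(q-1)$.
\end{proof}

\section{Pairs, triples, and facets involving $T_0$}\label{S:triangles}

The first two lemmas are weak forms of \cite[Th 3.9, Prop 4.2]{MSS}, which are proved there by computer. In both, $T$ is an exceptional triangle and the {\it height} $h\colon\Z^3\to\Z$ is a surjective linear function that is constant on $T$.

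\subsection{Pairs}
The opening step of the next proof adapts the planar argument of \cite[Sec 1]{BGSW}.

\begin{Lemma}\label{L:pair}
Let $Q$ be a lattice polytope with $|Q|\geq4$ and $L(T+Q)=2$. Then exactly one pair of lattice points of $Q$ has heights congruent modulo $3$, and these two points differ by a spoke of $T$. Consequently $|Q|=4$, and $h$ takes three values on $Q\cap\Z^3$.
\end{Lemma}

\begin{proof}
Place the center at the origin, so that $T=[a_1,a_2,a_3]$. Let $d\neq0$ be a difference of $Q$ with $3\mid h(d)$. Modulo $3$, it is congruent to a vector of $\ker h=\Z a_1+\Z a_2$, hence to one of $0$, $\pm a_i$, $\pm(a_1-a_2)$. These are differences of $T$, so by Lemma~\ref{L:basic}(1) it equals one of them. The last option is impossible, since $a_2-a_3$ is a second difference of $T$ in the class of $a_1-a_2$. So every pair with congruent heights has the form $\{p,p+a_i\}$.

Given such a pair, the relation $a_1+a_2+a_3=0$ shows that $T+Q$ contains
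$$p+[-a_l,a_l]\ \text{ for each } l\neq i,\qquad\text{and}\qquad p+a_i+[-a_i,a_i].$$
Let $\{p',p'+a_j\}$ also be such a pair. Choosing $l\notin\{i,j\}$, we get $p'=p$ from Lemma~\ref{L:basic}(2). If $j\neq i$, then $T+Q$ contains both $p+[-a_i,a_i]$ and $p+a_i+[-a_i,a_i]$, which the same lemma forbids. Hence there is at most one such pair, and the pigeonhole principle gives the rest.
\end{proof}

\subsection{Triples}

\begin{Lemma}\label{L:triple}
If $T'$ is also an exceptional triangle and $Q$ is a lattice polytope with $|Q|\geq4$, then $L(T+T'+Q)\geq4$.
\end{Lemma}

\begin{proof}
Suppose $L(T+T'+Q)=3$, so that Lemma~\ref{L:pair} applies to both $T'$ and $Q$. Place both centers at the origin. The heights of the vertices of $T'$ sum to zero, so if two of them were congruent modulo $3$, all three would be. Hence the pair given by Lemma~\ref{L:pair} consists of the center of $T'$ and a vertex. In other words, $T$ has a spoke $a$ such that $a$ or $-a$ is a spoke of $T'$. A triangle with spoke $a$ contains $[-\frac12a,a]$, and $T+T'$ cannot contain $[-a,2a]$. So the sign is negative, and
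$$T=[a,\,b,\,-a-b],\qquad T'=[-a,\,b',\,a-b'],\qquad h(b')\neq0.$$

The sum $T+T'$ contains the points $\pm(b+b')$ and $\pm(a+b-b')$. Since it has length $2$, neither vector is divisible by $2$. Nor are the primitive vectors $a$, $b$, $a+b$, $b'$, $a-b'$. Modulo $2$, these seven vectors are all the non-trivial combinations of $a,b,b'$. Therefore $a,b,b'$ form a basis modulo $2$, and hence modulo $4$.

Let $d\neq0$ be a difference of $Q$, and write $d\equiv\alpha a+\beta b+\beta'b'\pmod4$. We claim that $h(d)\in\{0,\pm h(b')\}$. Up to sign, the differences of $T$ and $T'$ include
\begin{align*}
T:&\quad 0,\quad b+ka\ \ (-1\leq k\leq2),\quad 2b+a,\\
T':&\quad 0,\quad b'-ka\ \ (-1\leq k\leq2),\quad 2b'-a.
\end{align*}
Note that $k$ runs over all residues modulo $4$. If $d\equiv v+v'\pmod 4$ for differences $v$ of $T$ and $v'$ of $T'$, then $d=v+v'$ by Lemma~\ref{L:basic}(1), and so $h(d)=h(v')$.

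Suppose $\beta'$ is odd. Choose $v$ to match $\beta$, and then $v'=\pm(b'-ka)$ to match $\beta'$ and $\alpha$. This gives $h(d)=\pm h(b')$.

Suppose $\beta'$ is even and $\beta$ is odd. Any $v'$ that matches $\beta'$ can be completed by some $v=\pm(b+ka)$. If $\beta'\equiv0$, take $v'=0$ to get $h(d)=0$. If $\beta'\equiv2$, both $v'=\pm(2b'-a)$ qualify, which gives the contradiction $2h(b')=h(d)=-2h(b')$.

Finally, suppose both are even. As $L(Q)=1$, the vector $d$ is primitive, so $d\equiv a\pmod2$. Since $T+T'\supseteq[-\frac32a,\frac32a]$, the polytope $T+T'+Q$ contains a lattice translate of
$$\left[-\tfrac32a,\tfrac32a\right]+[0,d]\ \supseteq\ [-a,a]+\left[0,\tfrac{d+a}2\right]+\left[0,\tfrac{d-a}2\right].$$
The right side is a sum of four lattice segments unless $d=\pm a$. So $h(d)=0$.

The claim implies that $h$ takes at most two values on $Q\cap\Z^3$, contrary to Lemma~\ref{L:pair}.
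\end{proof}

\subsection{Facets}
The proof below includes a direct argument that a pyramid over $T_0$ with five lattice points has height $1$ or $3$, a fact due to Blanco and Santos \cite{BS}. Its first sentence uses an observation from \cite[Sec 3]{MSS}.

\begin{Lemma}\label{L:facets}
Let $P$ be a $3$-dimensional lattice polytope with $L(P)=1$ that has two exceptional facets $\Gamma\neq\Gamma'$. Then, up to equivalence, $P$ is the convex hull of $\Gamma\subset\{z=0\}$ and $\Gamma'\subset\{z=1\}$.
\end{Lemma}

\begin{proof}
The vertices of an exceptional triangle sum to zero modulo $3$, so if $\Gamma$ and $\Gamma'$ shared an edge, their remaining vertices would be congruent modulo $3$. This is impossible by Lemma~\ref{L:basic}(1), so the facets share at most one lattice point. Reduction modulo $2$ embeds $P\cap\Z^3$ in $\F_2^3$ and takes the lattice points of each facet onto an affine plane. Two such planes cannot meet in exactly one point. Hence $\Gamma$ and $\Gamma'$ are disjoint, and together they contain all lattice points of $P$.

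We may assume that $\Gamma=T_0$, with spokes $a_1=e_1$, $a_2=e_2$, $a_3=-e_1-e_2$, and that $P\subset\{z\geq0\}$. Let $p\in\Gamma'$ be a lattice point at height $z=n\geq2$. The pyramid over $\Gamma$ with apex $p$ meets $\Gamma'$ only in $p$, so it has no lattice point at height $1$. Choose integers $0\leq r,s<n$ such that $u=(p+ra_1+sa_2)/n\in\Z^3$. By symmetry, assume $r\geq s$. The lattice points $u$, $u-a_1$, $u+a_3$ have height $1$ and equal
$$\frac{p+ra_1+sa_2}n,\qquad\frac{p+(n-r+s)a_2+(n-r)a_3}n,\qquad\frac{p+(r-s)a_1+(n-s)a_3}n.$$
In each numerator the coefficients of the $a_i$ are non-negative. Their sum is at least $n$, since otherwise the point would lie in the pyramid. The three sums $r+s$, $2n-2r+s$, $n+r-2s$ total $3n$, so each equals $n$. Thus $r=2s$, $n=3s$, and $p=s(3u-2a_1-a_2)$. As $p$ is primitive, $s=1$. Allowing for the symmetry, we have shown that $n=3$ and $p\equiv\pm(a_1-a_2)\pmod3$.

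So the four lattice points of $\Gamma'$ have height $1$ or $3$. They are distinct modulo $3$, so at most two have height $3$. The height of the center is the average of the other three, which forces all four heights to be equal. Hence they equal $1$.
\end{proof}

\section{Zeros of a single factor}\label{S:one}

In characteristic greater than $41$ the following bound is \cite[Th 5.5]{MSS}, where its main case is taken from \cite{Wh}.

\begin{Th}\label{T:one}
Let $f$ be a Laurent polynomial over any finite field $\F_q$ such that $P=P_f$ has dimension $3$ and $L(P)=1$. Then
$$N_f\leq(q-1)^2+\Vol_3(P)\,q-2(q-1).$$
\end{Th}

\begin{proof}
Let $X\subset\G^3$ be the surface $f=0$. It is absolutely irreducible because $L(P)=1$. Since $N_f=\delta(X)+q\chi(X)$, by Corollary~\ref{C:euler} it suffices to prove
\begin{equation}\label{e:delta}
\delta(X)\leq(q-1)^2-2(q-1).
\end{equation}

\smallskip\noindent{\it Case 1: $P$ has two exceptional facets.}
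By Lemma~\ref{L:facets} we may write $f=f_0(x,y)+zf_1(x,y)$, where $f_0$ and $f_1$ have exceptional Newton triangles. We solve for $z$, as in \cite[Prop 5.1]{MSS}. The curves $C_i=\{f_i=0\}\subset\G^2$ meet in a finite set $Z$, since $f$ is absolutely irreducible. The surface $X$ is the disjoint union of $Z\times\G$ and a graph over $\G^2\setminus(C_0\cup C_1)$. Hence
$$\delta(X)=(q-1)^2-\delta(C_0)-\delta(C_1)+\delta(Z)+\delta(Z\times\G).$$
The last two terms add up to $q(|Z(\F_q)|-|Z(\bar\F_q)|)\leq0$, so \eqref{e:delta} follows from Lemma~\ref{L:curve}.

\smallskip\noindent{\it Case 2: all facets of $P$, except possibly one facet $\Gamma$, are unit triangles.}
We use the standard toric compactification \cite{Kho,Fu}. Let $Y$ be the toric threefold over $\F_q$ given by a smooth refinement of the normal fan of $P$. Then $f$ is a section of the line bundle on $Y$ associated with $P$. Let $S$ be its zero scheme. Each cone selects a face of $P$, and on the orbit of that cone $S$ is cut out by the terms of $f$ on that face, up to a monomial. In particular $S$ contains no orbit, so it is the closure of $X$. The orbits divide $S\setminus X$ into the following pieces.
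\begin{itemize}
\item A vertex of $P$ contributes nothing.
\item An edge is primitive, so it gives an equation $c_0+c_1x=0$ in suitable coordinates on the orbit. If $k$ rays subdivide its normal cone, it contributes $k$ copies of $\G$ and $k+1$ rational points. Their total $\delta$ is $-(q-1)$.
\item A facet contributes a curve as in Lemma~\ref{L:curve}, with $\delta\geq2(q-1)$. For a unit triangle the equation is $c_0+c_1x+c_2y=0$.
\end{itemize}
If $P$ has $F\geq4$ facets then it has $3F/2$ edges, so
\begin{equation}\label{e:boundary}
\delta(S\setminus X)\geq\left(2F-\tfrac32F\right)(q-1)\geq2(q-1).
\end{equation}

Let $A\cong\G^2\times\mathbb A^1$ be the affine chart of $Y$ given by the normal ray of $\Gamma$. Put $U=S\cap A$ and $D=S\setminus U$. Then $U$ is affine, and $D$ is the union of all the pieces above except that of $\Gamma$. The linear equations of these pieces have non-vanishing differentials, so $S$ is smooth at every point of $D$. Each piece of $D$ is a point or an open subset of $\mathbb P^1$, so $H^1(D)=H^1_c(D)$ has weight $0$.

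We claim that $H^3(S)=0$. Consider the exact sequence
$$H^3_D(S)\longrightarrow H^3(S)\longrightarrow H^3(U).$$
The last group vanishes by Artin's theorem. Poincar\'e duality on the smooth locus of $S$ identifies the first with $H^1(D)^\vee(-2)$, which has weight $4$. But $S$ is complete, so the weights of $H^3(S)$ are at most $3$. The claim follows.

Next, $H^1(S)=0$. Indeed, $A$ and $A\setminus U$ are smooth affine threefolds, so $H^1_c(A)=H^2_c(A\setminus U)=0$ and therefore $H^1_c(U)=0$. Thus $H^1(S)$ embeds in $H^1(D)$ and has weight $0$. On the other hand, the singular locus of $S$ is complete and lies in the affine set $U$, so it is finite. As $S$ is a hypersurface in a smooth threefold, it is normal by Serre's criterion. Hence the fundamental group of its smooth locus $S_{\rm reg}$ surjects onto that of $S$. So $H^1(S)$ also embeds in $H^1(S_{\rm reg})$, whose weights are at least $1$, and it must vanish.

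With $b_2=\dim H^2(S)$ we now have $\chi(S)=b_2+2$, and the trace formula with Deligne's bound gives $|S(\F_q)|\leq q^2+b_2q+1$. Thus $\delta(S)\leq(q-1)^2$. Subtracting \eqref{e:boundary} gives \eqref{e:delta}.
\end{proof}

\section{Zeros of polynomials with the most factors}\label{S:all}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $f=f_1\cdots f_L$. We may assume that the factors are defined over $\F_q$. Indeed, expand the coefficients of $f_i$ in a basis over $\F_q$ of the field they generate. A non-zero component is a polynomial over $\F_q$ supported in $P_{f_i}$ that vanishes at every $\F_q$-zero of $f_i$. Replace $f_i$ by this component or, if it is a monomial, by any binomial over $\F_q$ supported in $P_{f_i}$. The product remains in $\cL_P$, it still has $L$ non-unit factors, and $N_f$ does not decrease.

Put $P_i=P_{f_i}$, so that $P_1+\dots+P_L\subseteq P$, and set
$$m=\floor{2\sqrt q},\qquad M=(q-1)(m-1),\qquad\varepsilon_i=N_{f_i}-(q-1)^2.$$
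To prove \eqref{e:main} it is enough to show that $\sum\varepsilon_i\leq2M$. If $P_i$ is a primitive segment then $\varepsilon_i=0$. By Lemma~\ref{L:curve}, $\varepsilon_i\leq0$ for a unit triangle and $\varepsilon_i\leq M$ for an exceptional one. Let $t$ be the number of exceptional triangles among the $P_i$. Let $P_1,\dots,P_s$ be the $3$-dimensional summands, and put $v_i=\Vol_3(P_i)$. By Theorem~\ref{T:one},
\begin{equation}\label{e:eps}
\varepsilon_i\leq v_iq-2(q-1)\qquad(i\leq s).
\end{equation}

By Lemma~\ref{L:triple}, we have $t\leq2$, and $t=2$ forces $s=0$. This settles the case $s=0$, so assume $s\geq1$ and $t\leq1$. Expand $\Vol_3(P_1+\dots+P_L)$ into mixed volumes and keep only the terms in which some $P_i$ with $i\leq s$ occurs at least twice. Each $V(P_i,P_i,P_j)$ with $i\leq s$ is at least $1$. Since $3(L-1)\leq3s(L-1)$, the number $W$ in \eqref{e:W} satisfies
\begin{equation}\label{e:vol}
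W\geq\sum_{i\leq s}\Big(v_i+3\sum_{j\neq i}\big(V(P_i,P_i,P_j)-1\big)\Big)\geq\sum_{i\leq s}v_i.
\end{equation}

\smallskip\noindent{\it Case 1: $t=1$.}
Let $T$ be the exceptional summand. By Lemma~\ref{L:pair}, each $P_i$ with $i\leq s$ is a tetrahedron with an edge that is a translate of a primitive segment in $T$. So $V(P_i,P_i,T)\geq v_i$ by \eqref{e:edge}, and \eqref{e:vol} gives $W\geq\sum_{i\leq s}(4v_i-3)$. By \eqref{e:eps} and \eqref{e:W},
$$\sum_{i\leq s}\varepsilon_i\leq q\sum_{i\leq s}(v_i-1)\leq\frac{Wq}4\leq(q-1)\sqrt q\leq M.$$
The triangle $T$ adds at most $M$.

\smallskip\noindent{\it Case 2: $t=0$ and $L\geq2$.}
From $m>2\sqrt q-1$ and \eqref{e:W} we get $2M>Wq-4(q-1)$. If $s\geq2$, then \eqref{e:eps} and \eqref{e:vol} give $\sum\varepsilon_i\leq Wq-4(q-1)$, as required.

Let $s=1$, and choose a primitive segment $I\subseteq P_2$. If $V(P_1,P_1,I)\geq2$, then $v_1\leq W-3$ by \eqref{e:vol}, and again $\varepsilon_1\leq Wq-4(q-1)$. Otherwise the projection of $P_1$ along $I$ is a unit triangle, so the lattice points of $P_1$ have only three images. Two points with the same image span a translate of $I$, and by Lemma~\ref{L:basic}(2) there is at most one such pair. Hence $P_1$ is a tetrahedron with such an edge. Then $v_1=1$ by \eqref{e:edge}, and $\varepsilon_1\leq0$.

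\smallskip\noindent{\it Case 3: $L=1$.}
Now $W=\Vol_3(P)$. By \eqref{e:eps} and \eqref{e:W},
$$\varepsilon_1\leq Wq-2(q-1)\leq2(q-1)(2\sqrt q-1),$$
which is the bound without the integer part. Also $W<4\sqrt q<2m+2$. So, outside the case excluded in the theorem, $W\leq2m-1$ and
$$\varepsilon_1\leq(2m-3)q+2=2M-(q-2m)\leq2M,$$
because $2m\leq4\sqrt q\leq q$ for $q\geq16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Adolphson and S.~Sperber, {\it Newton polyhedra and the degree of the $L$-function associated to an exponential sum}, Invent. Math. {\bf 88} (1987), 555--569.

\bibitem{BGSW} O.~Beckwith, M.~Grimm, J.~Soprunova, and B.~Weaver, {\it Minkowski length of 3D lattice polytopes}, Discrete Comput. Geom. {\bf 48} (2012), 1137--1158.

\bibitem{BS} M.~Blanco and F.~Santos, {\it Lattice $3$-polytopes with few lattice points}, SIAM J. Discrete Math. {\bf 30} (2016), 669--686.

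\bibitem{De} P.~Deligne, {\it La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 52} (1980), 137--252.

\bibitem{Fu} W.~Fulton, {\it Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{Kho} A.~G. Khovanskii, {\it Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. {\bf 11} (1977), 289--296.

\bibitem{LW} S.~Lang and A.~Weil, {\it Number of points of varieties in finite fields}, Amer. J. Math. {\bf 76} (1954), 819--827.

\bibitem{MSS} K.~Meyer, I.~Soprunov, and J.~Soprunova, {\it $\F_q$-zeros of sparse trivariate polynomials and toric 3-fold codes}, SIAM J. Appl. Algebra Geom. {\bf 6} (2022), 432--467. Statements and numbering are quoted from arXiv:2105.10071.

\bibitem{Mi} J.~S. Milne, {\it \'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{Sch} R.~Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

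\bibitem{SoSo} I.~Soprunov and J.~Soprunova, {\it Toric surface codes and Minkowski length of polygons}, SIAM J. Discrete Math. {\bf 23} (2009), 384--400.

\bibitem{Wh} J.~Whitney, {\it A bound on the minimum distance of three dimensional toric codes}, Ph.D. thesis, University of California, Irvine, 2010. Cited as reported in \cite{MSS}.

\end{thebibliography}

\end{document}
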